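# Optimality of Gaussian Superposition Coding in the Fading Broadcast Channel without CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user ergodic fading Gaussian broadcast channel in which the fading is known to the receivers but not to the transmitter. For arbitrary fading laws of finite mean, degraded or not, and for every power, we give an explicit necessary and sufficient condition for Gaussian superposition coding to achieve the capacity region. We also determine the slope of the capacity region at both corner points of every such channel. Both results rest on a sharp extremal inequality: a Gaussian input maximizes a weighted difference of fading-averaged mutual informations exactly when neither a change of variance nor a rare strong pulse improves it. The criterion extends to degraded channels with any number of users.

## I. Introduction

When a wireless channel varies faster than it can be reported, the transmitter has no channel state information (CSIT), although each receiver can still track its own channel. The simplest downlink of this kind has one transmit antenna and two receivers. After each receiver removes its channel phase, the signal model is

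$$
Y_{k,i}=\sqrt{S_{k,i}}\,X_i+N_{k,i},\qquad k=1,2, \tag{1}
$$

where $S_{k,i}\ge0$ is the power gain of user $k$ at time $i$ and $N_{k,i}\sim\mathcal{CN}(0,1)$. The input satisfies $\frac1n\sum_{i=1}^n\mathbb E|X_i|^2\le P$.

Gaussian superposition coding is optimal if the gains are constant [1] or known to the transmitter [2]. Whether it remains optimal without CSIT was studied by Tuninetti and Shamai [3] and asked explicitly by Tuninetti, Shamai and Caire [4]. Abbe and Zheng [5] showed by Hermite perturbations that it fails for some degraded channels. Their test is local, so it cannot certify optimality. In the other direction, Jafarian and Vishwanath [6], [7] derived outer bounds from Costa's entropy power inequality that are tight in special cases. Tse and Yates [8] determined the capacity region to within a constant gap for all fading laws. The optimal input is listed as open even for degraded channels in [9]. In particular, the class of fading laws for which Gaussian superposition is optimal has not been identified.

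This paper identifies that class. Our contributions are the following.

- We give a necessary and sufficient condition, valid without any degradedness assumption, for Gaussian superposition to achieve the two-user capacity region. Both decoding orders, time sharing and power control are allowed.
- We find the slopes of the capacity region at its two corner points, whether or not Gaussian inputs are optimal.
- We obtain the exact capacity region of non-degraded channels, such as a Rayleigh user paired with a non-fading user, up to an explicit power threshold. Above the threshold, Gaussian superposition is strictly suboptimal.

The main tool is a fading counterpart of the extremal inequality of Liu and Viswanath [10], and several of its ingredients are known. Tse and Yates [8] used the I-MMSE formula [11] to write a weighted rate difference as an integral of the minimum mean-square error (MMSE) against the fading tails. The monotonicity that we use is a form of the single-crossing property, with which Guo, Wu, Shamai and Verdú [12] reproved the non-fading converse. We derive it from the martingale property of the Föllmer drift (see [13]). Our pulses are Verdú's flash signals [14] added to a Gaussian input. The new point is that these pulses attain every extreme ray that the monotonicity allows, so that the converse and the perturbation argument meet.

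Section II states the main results. Sections III and IV contain the converse and the achievability, and Section V gives extensions and examples. Three technical proofs are deferred to the appendix.

Logarithms are natural, and $x^+=\max\{x,0\}$. An input law $\nu$ is a probability measure on $\mathbb C$ with finite second moment $m(\nu)$. We write $\gamma_z=\mathcal{CN}(0,z)$, with $\gamma_0$ the point mass at zero. Inside information measures, $Y_k$ stands for the pair $(S_k,Y_k)$.

## II. System Model and Main Results

**Assumption 1 (fading process).** The gains and noises are i.i.d. over time and independent of the input, and the noises are independent of the gains. Receiver $k$ knows its own gains. We assume $P>0$ and $0<\mathbb ES_k<\infty$.

Let $\mathcal C(P)$ be the capacity region for two independent private messages. Put $\bar F_k(s)=\Pr(S_k>s)$ and $C_k(z)=\mathbb E\log(1+zS_k)$. For $z,t\ge0$, define

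$$
u_k(z,t)=\int_0^t\frac{\bar F_k(s)}{(1+sz)^2}\,ds,\qquad
v_k(z,t)=\int_t^\infty\frac{\bar F_k(s)}{(1+sz)^2}\,ds. \tag{2}
$$

Their sum is $u_k(z):=C_k'(z)$. With $x_z(s)=s/(1+sz)$, we have

$$
u_k(z)=\mathbb E\,x_z(S_k),\qquad v_k(z,t)=\mathbb E\big(x_z(S_k)-x_z(t)\big)^+ .
$$

We also set $g_\mu(z)=C_1(z)-\mu C_2(z)$ and $f=g_1$.

**Definition 1 (Gaussian superposition region).** Let $\mathcal G_0(P)$ be the set of pairs $(a_1+r_1,a_2+r_2)$ with $r_1,r_2\ge0$ such that, for some $z\in[0,P]$,

$$
(a_1,a_2)\in\{(C_1(z),0),\ (0,C_2(z))\},\qquad
r_1+r_2\le\min_k\{C_k(P)-C_k(z)\}.
$$

Let $\mathcal G(P)$ be the closure of the set of nonnegative pairs dominated by a finite convex combination $\sum_jq_jR^{(j)}$, where $R^{(j)}\in\mathcal G_0(P_j)$ and $\sum_jq_jP_j\le P$.

Here both users decode a Gaussian cloud of power $P-z$, and one of them then decodes a Gaussian layer of power $z$. Thus $\mathcal G(P)\subseteq\mathcal C(P)$.

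Two numbers compare the receivers. With the convention $0/0=0$, they are

$$
\alpha=\sup_{t\ge0}\frac{v_2(P,t)}{v_1(P,t)},\qquad
\beta=\sup_{t>0}\frac{\mathbb E\min\{S_2,t\}}{\mathbb E\min\{S_1,t\}}
=\sup_{t>0}\frac{u_2(0,t)}{u_1(0,t)}. \tag{3}
$$

**Theorem 1.** *Label the users so that $C_1(P)\ge C_2(P)$, and let $z_*$ be the smallest $z\in[0,P]$ with $f(z)=f(P)$. Then $\mathcal C(P)=\mathcal G(P)$ if and only if both of the following conditions hold:*

$$
\min\{\alpha,\beta\}\le1, \tag{4a}
$$

$$
\frac{u_1(z,t)}{u_2(z,t)}\le\frac{u_1(z)}{u_2(z)}
\quad\text{for all } z\in(0,z_*)\text{ and } t>0. \tag{4b}
$$

*In that case, $\mathcal C(P)$ consists of the nonnegative pairs that satisfy, for some $z\in[0,z_*]$,*

$$
R_2\le C_2(P)-C_2(z),\qquad R_1+R_2\le C_1(z)+C_2(P)-C_2(z). \tag{5}
$$

If the channel is degraded, in the sense that $\bar F_1\ge\bar F_2$, and the two laws differ, then (4a) is automatic and $z_*=P$. In general, (4a) says that the sum capacity is $C_1(P)$. This is a special case of the next theorem, which holds for either labeling and therefore covers both corner points.

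**Theorem 2.** *Let $\theta>0$. The point $(C_1(P),0)$ maximizes $\theta R_1+R_2$ over $\mathcal C(P)$ if and only if $\theta\ge\theta_*$, where*

$$
\theta_*=\begin{cases}\alpha,&\alpha\le1,\\ \max\{1,\beta\},&\alpha>1.\end{cases} \tag{6}
$$

To state the extremal inequality, let $X\sim\nu$ and write $I_k(\nu)=I(X;Y_k)$. Let $d_s(\nu\|z)$ be the relative entropy of the law of $\sqrt s\,X+N$ with respect to $\mathcal{CN}(0,1+sz)$, and put $D_k(\nu\|z)=\mathbb E\,d_{S_k}(\nu\|z)$. Expanding the Gaussian log-density gives

$$
I(X;\sqrt s\,X+N)=\log(1+sz)+x_z(s)\big(m(\nu)-z\big)-d_s(\nu\|z). \tag{7}
$$

Averaging over the fading, we obtain

$$
I_k(\nu)=C_k(z)+u_k(z)\big(m(\nu)-z\big)-D_k(\nu\|z). \tag{8}
$$

Since $I_k$ and $D_k$ are nonnegative, both are finite.

**Proposition 1 (extremal inequality with fading).** *Let $\mu>0$ and $z\ge0$.*

1. *$D_1(\nu\|z)\ge\mu D_2(\nu\|z)$ for every input law $\nu$ if and only if $v_1(z,t)\ge\mu v_2(z,t)$ for every $t\ge0$.*
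2. *The law $\gamma_z$ maximizes $I_1-\mu I_2$ over all input laws if and only if $u_1(z,t)\le\mu u_2(z,t)$ for every $t>0$ and, when $z>0$, also $u_1(z)=\mu u_2(z)$.*

In particular, $\beta\le1$ means that receiver 1 is more capable. The condition $\alpha\le1$ makes it less noisy at the input $\gamma_P$, in the spirit of the orderings in [15], [16].

## III. Converse

This section proves the "if" parts of all three statements. The argument has three elements:

- a monotonicity property of relative entropy along the Gaussian channel;
- integration of this property against the fading tails;
- a single-letterization that does not need degradedness.

**Lemma 1.** *For every $\nu$ and $z\ge0$, there is a nondecreasing function $\psi$ with $0\le\psi(s)\le m(\nu)+sz^2$ such that*

$$
d_s(\nu\|z)=\int_0^s\frac{\psi(r)}{(1+rz)^2}\,dr .
$$

*Proof.* See Appendix A. ∎

Put $w_\mu=\bar F_1-\mu\bar F_2$. This function is integrable, and $\psi(s)/(1+sz)^2$ is bounded. Fubini's theorem therefore gives

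$$
D_1(\nu\|z)-\mu D_2(\nu\|z)
=\int_0^\infty\frac{w_\mu(s)\psi(s)}{(1+sz)^2}\,ds
=\int_0^\infty\!\!\int_{\{s:\psi(s)>y\}}\frac{w_\mu(s)}{(1+sz)^2}\,ds\,dy. \tag{9}
$$

Each set $\{\psi>y\}$ is empty or a half-line. Hence each inner integral is zero or of the form $v_1(z,t)-\mu v_2(z,t)$. This proves the "if" part of Proposition 1.1.

For Proposition 1.2, identity (8) yields

$$
I_1(\nu)-\mu I_2(\nu)=g_\mu(z)+g_\mu'(z)\big(m(\nu)-z\big)-\big[D_1(\nu\|z)-\mu D_2(\nu\|z)\big]. \tag{10}
$$

If $z>0$, the hypothesis gives $g_\mu'(z)=0$ and $v_1(z,t)\ge\mu v_2(z,t)$ for all $t$. The right side of (10) is then at most $g_\mu(z)$.

If $z=0$, the I-MMSE formula gives $I_1-\mu I_2=\int_0^\infty w_\mu(s)\,\mathrm{mmse}(s)\,ds$. The MMSE is bounded, nonnegative and nonincreasing. Decomposing it into level sets as in (9) expresses this integral as a mixture of the numbers $\int_0^tw_\mu\le0$, with $t\in[0,\infty]$. Thus $I_1-\mu I_2\le0$, which is the value at $\gamma_0$.

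The next lemma is the standard Csiszár-sum argument behind the Körner–Marton outer bound [17].

**Lemma 2.** *Let $\mu\ge1$ and $\lambda\ge0$, and suppose that $I_1(\nu)-\mu I_2(\nu)\le c+\lambda m(\nu)$ for all $\nu$. If $(M,X^n)$ is independent of the gains and noises and meets the power constraint, then*

$$
I(X^n;Y_1^n|M)-\mu I(X^n;Y_2^n|M)\le n(c+\lambda P). \tag{11}
$$

*Consequently, $R_1+\mu R_2\le\mu C_2(P)+c+\lambda P$ on $\mathcal C(P)$.*

*Proof.* Let $T_i=(M,Y_1^{i-1},Y_{2,i+1}^n)$. Telescoping $I(X^n;Y_1^i,Y_{2,i+1}^n|M)$ over $i$ gives

$$
I(X^n;Y_1^n|M)-I(X^n;Y_2^n|M)=\sum_i\big[I(X_i;Y_{1,i}|T_i)-I(X_i;Y_{2,i}|T_i)\big].
$$

Since $T_i\to X_i\to Y_{2,i}$ is a Markov chain, we also have

$$
I(X^n;Y_2^n|M)=\sum_iI(X_i;Y_{2,i}|M,Y_{2,i+1}^n)\ge\sum_iI(X_i;Y_{2,i}|T_i).
$$

Subtract $\mu-1$ times the second relation from the first. Applying the hypothesis to the conditional law of $X_i$ given $T_i$ proves (11).

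For messages $M_1,M_2$, Fano's inequality gives, up to $o(n)$,

$$
nR_1\le I(X^n;Y_1^n|M_2),\qquad nR_2\le I(X^n;Y_2^n)-I(X^n;Y_2^n|M_2).
$$

The rate bound follows from (11) and $I(X^n;Y_2^n)\le nC_2(P)$. ∎

*Sufficiency in Theorem 2.* Suppose that $\alpha\le1$, and take $\mu=1/\alpha$. Then $v_1(P,t)\ge\mu v_2(P,t)$ for all $t$, and the case $t=0$ gives $\lambda:=g_\mu'(P)\ge0$. By Proposition 1.1 and (10),

$$
I_1(\nu)-\mu I_2(\nu)\le g_\mu(P)+\lambda\big(m(\nu)-P\big).
$$

Lemma 2 now gives $\alpha R_1+R_2\le\alpha C_1(P)$.

If instead $\theta_*=\max\{1,\beta\}$, exchange the users and apply Proposition 1.2 at $z=0$. This gives $I_2-\theta_*I_1\le0$, and Lemma 2 gives $\theta_*R_1+R_2\le\theta_*C_1(P)$. In both cases, larger values of $\theta$ follow from $R_1\le C_1(P)$.

*Sufficiency in Theorem 1.* By (4a) we have $\theta_*\le1$, so

$$
R_1+R_2\le C_1(P)\quad\text{on }\mathcal C(P). \tag{12}
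$$

If $z_*=0$, then $C_1(P)=C_2(P)$ and (12) is already (5). Assume $z_*>0$. Since $f(0)=0\le f(P)$, continuity and the minimality of $z_*$ imply

$$
f(z)<f(z_*)=f(P),\qquad 0\le z<z_*. \tag{13}
$$

Fix $z\in(0,z_*)$ and put $\mu(z)=u_1(z)/u_2(z)$. By (4b) and Proposition 1.2, $\gamma_z$ maximizes $I_1-\mu(z)I_2$. Comparing it with $\gamma_{z_*}$ and using (13), we obtain

$$
\mu(z)\ge\frac{C_1(z_*)-C_1(z)}{C_2(z_*)-C_2(z)}>1. \tag{14}
$$

Lemma 2 therefore applies with $\lambda=0$, and every achievable pair satisfies

$$
R_1+\mu(z)R_2\le C_1(z)+\mu(z)\big[C_2(P)-C_2(z)\big]. \tag{15}
$$

By continuity, (15) holds for all $z\in[0,z_*]$.

Now let $(R_1,R_2)\in\mathcal C(P)$. If $R_2\ge C_2(P)-C_2(z_*)$, choose $z\in[0,z_*]$ with $R_2=C_2(P)-C_2(z)$. Then (15) gives $R_1\le C_1(z)$, so (5) holds. Otherwise, (12) gives (5) with $z=z_*$. Finally, for $z\le z_*$, the minimum in Definition 1 is attained by $k=2$, by (13). Hence the region (5) lies in $\mathcal G(P)$.

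## IV. Achievability

We now prove the "only if" parts by constructing better codes whenever a condition fails. We first find an input that violates the extremal inequality. We then use it in a small fraction of the channel uses, at positions that carry part of a message.

### A. Achieving the extremes of Proposition 1

**Lemma 3 (rare pulses).** *Fix $z\ge0$ and $t>0$. For $L>0$, let $\delta=e^{-L}$, $A^2=L/x_z(t)$ and*

$$
\nu_L=(1-\delta)\,\mathcal{CN}(0,z)+\delta\,\mathcal{CN}(A,z).
$$

*Then $D_k(\nu_L\|z)/(\delta A^2)\to v_k(z,t)$ as $L\to\infty$.*

*Proof.* See Appendix B. ∎

The "only if" part of Proposition 1.1 follows for $t>0$, and for $t=0$ by continuity.

For Proposition 1.2 with $z>0$, optimality among Gaussian laws forces $g_\mu'(z)=0$. By (10) and Proposition 1.1, we get $v_1(z,t)\ge\mu v_2(z,t)$, which is equivalent to $u_1(z,t)\le\mu u_2(z,t)$. For $z=0$, we have $m(\nu_L)=\delta A^2$, so (8) and Lemma 3 give $I_k(\nu_L)/(\delta A^2)\to u_k(0,t)$. Hence $I_1\le\mu I_2$ implies $u_1(0,t)\le\mu u_2(0,t)$. This completes the proof of Proposition 1.

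### B. Improving on a corner point

We use the following known inner bound. Let $(W,X)$ satisfy $\mathbb E|X|^2\le P$, let $\nu_W$ be the conditional law of $X$ given $W$, and let $J=J(W)\in\{1,2\}$. Set

$$
a_k=\mathbb E\big[\mathbf 1\{J=k\}\,I_k(\nu_W)\big],\qquad b_k=I(W;Y_k).
$$

Then

$$
(a_1+r_1,a_2+r_2)\in\mathcal C(P)\quad\text{if } r_1,r_2\ge0\text{ and } r_1+r_2\le\min\{b_1,b_2\}. \tag{16}
$$

Both users decode the cloud $W^n$, and user $k$ then decodes a private codeword on the positions where $J=k$. Formally, (16) is Marton's inner bound [17, Ch. 8] with common auxiliary $W$ and private auxiliaries $X\mathbf 1\{J=k\}$, which are independent given $W$. The usual discretization extends it to continuous alphabets with a power constraint.

**Lemma 4.** *Let $\nu^\varepsilon=(1-\varepsilon)\gamma_P+\varepsilon\nu$ and $P_\varepsilon=m(\nu^\varepsilon)$. As $\varepsilon\downarrow0$, $D_k(\nu^\varepsilon\|P)=o(\varepsilon)$, and hence*

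$$
I_k(\nu^\varepsilon)=C_k(P)+u_k(P)(P_\varepsilon-P)+o(\varepsilon). \tag{17}
$$

*Proof.* See Appendix C. ∎

The change of power is handled as follows. The maximum $V(P')$ of a fixed weighted sum rate over $\mathcal C(P')$ is concave in $P'$, by time sharing. Suppose that $V\ge\ell$ near $P$, where $\ell$ is differentiable and $\ell(P)=V(P)$. Then every supergradient of $V$ at $P$ equals $\ell'(P)$, so

$$
V(P')\le V(P)+\ell'(P)(P'-P)\quad\text{for all }P'. \tag{18}
$$

*Necessity in Theorem 2.* Suppose that $(C_1(P),0)$ maximizes $\theta R_1+R_2$ for some $\theta<\theta_*$. Apply (18) with $\ell=\theta C_1$, and then (17). Every scheme with input law $\nu^\varepsilon$ must satisfy

$$
\theta R_1+R_2\le\theta I_1(\nu^\varepsilon)+o(\varepsilon). \tag{19}
$$

By (6), one of the following two cases occurs.

*Case 1: $\theta<\min\{1,\alpha\}$.* Proposition 1.1 provides $\nu$ with $D_2>\theta D_1$, where $D_k=D_k(\nu\|P)$. Then $\nu\ne\gamma_P$, so $D_1>0$. Let $W$ indicate the mixture component of $\nu^\varepsilon$, and let $J\equiv1$. By (8) and Lemma 4,

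$$
b_k=\varepsilon D_k+o(\varepsilon),\qquad a_1=I_1(\nu^\varepsilon)-b_1 .
$$

Giving the cloud rate to user 2 achieves

$$
\theta R_1+R_2=\theta I_1(\nu^\varepsilon)+\varepsilon\big(\min\{D_1,D_2\}-\theta D_1\big)+o(\varepsilon).
$$

The coefficient of $\varepsilon$ is positive, which contradicts (19).

*Case 2: $\alpha>1$ and $1\le\theta<\beta$.* Proposition 1 provides laws $\nu'$ and $\nu''$ with

$$
D_2(\nu'\|P)>D_1(\nu'\|P),\qquad I_2(\nu'')>\theta I_1(\nu'').
$$

Take $\nu=(1-\kappa)\nu'+\kappa\nu''$, and let $W$ indicate which of $\gamma_P,\nu',\nu''$ is used in $\nu^\varepsilon$. Set $J=2$ on the component $\nu''$ and $J=1$ otherwise. As before,

$$
b_k=\varepsilon\big[(1-\kappa)D_k(\nu'\|P)+\kappa D_k(\nu''\|P)\big]+o(\varepsilon).
$$

Fix $\kappa>0$ so small that $b_2>b_1$ for all small $\varepsilon$. Giving the cloud rate $b_1$ to user 1 achieves

$$
\theta R_1+R_2=\theta I_1(\nu^\varepsilon)+\varepsilon\kappa\big[I_2(\nu'')-\theta I_1(\nu'')\big].
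$$

This again contradicts (19), and Theorem 2 is proved.

### C. Improving on the Gaussian region

For $\mu\ge1$, let $V_\mu(P)$ and $\Gamma_\mu(P)$ be the maxima of $R_1+\mu R_2$ over $\mathcal C(P)$ and $\mathcal G_0(P)$, respectively.

**Lemma 5.** *If $C_1(P)\ge C_2(P)$ and $\mathcal C(P)=\mathcal G(P)$, then for every $\mu\ge1$,*

$$
V_\mu(P)=\Gamma_\mu(P)=\mu C_2(P)+\max_{0\le z\le z_*}g_\mu(z). \tag{20}
$$

*Proof.* We begin with the second equality. By (13), the pair $R(z)=(C_1(z),\,C_2(P)-C_2(z))$ lies in $\mathcal G_0(P)$ for $z\le z_*$. Conversely, take any pair in $\mathcal G_0(P)$ and write $R_1+\mu R_2=(R_1+R_2)+(\mu-1)R_2$.

If the inner layer belongs to user 2, then $R_1+R_2\le C_2(P)$, and the pair is no better than $R(0)$. If it belongs to user 1, then

$$
R_2\le C_2(P)-C_2(z),\qquad R_1+R_2\le C_2(P)+\min\{f(z),f(P)\}, \tag{21}
$$

and the pair is no better than $R(\min\{z,z_*\})$.

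For the first equality, the hypothesis says that $V_\mu(P)$ equals the concave envelope of $\Gamma_\mu$ at $P$. The function $\Gamma_\mu$ is continuous, nondecreasing, unbounded and of logarithmic growth. Hence a supporting line of the envelope at $P$ has positive slope and touches $\Gamma_\mu$ on a compact set whose convex hull contains $P$. If $V_\mu(P)>\Gamma_\mu(P)$, it follows that $V_\mu(P)$ is attained by time sharing between two Gaussian schemes of different powers.

Let $Q$ be the time-sharing variable and $U$ the Gaussian cloud. Apply (16) with $W=(Q,U)$, where $J$ names the owner of the inner layer. The private rates are unchanged, while the cloud rate becomes

$$
\min_kI(Q,U;Y_k)\ge\min_kI(Q;Y_k)+\sum_q\Pr(Q=q)\min_kI(U;Y_k|Q=q).
$$

The first term on the right is positive because the two powers differ. We would thus exceed $V_\mu(P)$, a contradiction. ∎

**Remark 1.** The inequalities (21) also describe Gaussian superposition when the owner of the inner layer decodes both layers jointly. Joint decoding therefore does not enlarge $\mathcal G(P)$.

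*Necessity in Theorem 1.* Assume $\mathcal C(P)=\mathcal G(P)$. Taking $\mu=1$ in (20) shows that the sum capacity is $C_1(P)$. Theorem 2 gives $\theta_*\le1$, which is (4a).

Condition (4b) is empty if $z_*=0$. It holds with equality if $w_\mu=0$ almost everywhere for some $\mu$. We exclude these two cases and proceed in three steps.

*Step 1: if $\mu>1$ and $z<z_*$ maximizes $g_\mu$ on $[0,z_*]$, then $\gamma_z$ maximizes $I_1-\mu I_2$ over all input laws.*

By (13), $f(z)<f(P')$ for $P'$ near $P$. Thus $V_\mu(P')\ge g_\mu(z)+\mu C_2(P')$ near $P$, with equality at $P$ by (20). From (18),

$$
V_\mu(P')\le V_\mu(P)+\mu u_2(P)(P'-P). \tag{22}
$$

Fix any $\nu$. With probability $1-\varepsilon$, let $W=U\sim\gamma_{P-z}$ and $X=U+G$, where $G\sim\gamma_z$ is independent of $U$. With probability $\varepsilon$, let $W$ be an extra symbol and $X\sim\nu$. Take $J\equiv1$. Then $X\sim\nu^\varepsilon$, and

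$$
a_1=(1-\varepsilon)C_1(z)+\varepsilon I_1(\nu),\qquad
b_k=I_k(\nu^\varepsilon)-(1-\varepsilon)C_k(z)-\varepsilon I_k(\nu).
$$

Since $b_1-b_2\to f(P)-f(z)>0$, the pair $(a_1,b_2)$ is achievable at power $P_\varepsilon$ for small $\varepsilon$. By (17) and (20),

$$
a_1+\mu b_2=V_\mu(P)+\mu u_2(P)(P_\varepsilon-P)+\varepsilon\big[I_1(\nu)-\mu I_2(\nu)-g_\mu(z)\big]+o(\varepsilon).
$$

By (22), the bracket is nonpositive, as claimed.

*Step 2: for $\mu>1$, the maximizer of $g_\mu$ on $[0,z_*]$ is unique.*

Suppose that $z<z'$ are both maximizers. By Step 1, $\gamma_z$ is a global maximizer of $I_1-\mu I_2$. So is $\gamma_{z'}$, since it gives the same value. Proposition 1.2 then yields $g_\mu'(z')=0$ and

$$
\Omega(t):=\int_0^t\frac{w_\mu(s)}{(1+sz)^2}\,ds\le0\quad\text{for all }t .
$$

The function $\phi(s)=\big((1+sz)/(1+sz')\big)^2$ has a strictly negative derivative. Integration by parts gives

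$$
0=g_\mu'(z')=\int_0^\infty\phi\,d\Omega=\phi(\infty)\Omega(\infty)+\int_0^\infty\Omega(s)\,|\phi'(s)|\,ds .
$$

Both terms on the right are nonpositive, so $\Omega\equiv0$. Then $w_\mu=0$ almost everywhere, which was excluded.

*Step 3: every $z\in(0,z_*)$ is the maximizer for some $\mu>1$.*

Denote the maximizer by $\zeta(\mu)$. By uniqueness and compactness, $\zeta$ is continuous on $(1,\infty)$. As $\mu\downarrow1$, every limit point of $\zeta(\mu)$ maximizes $f$ on $[0,z_*]$, so $\zeta(\mu)\to z_*$ by (13). As $\mu\to\infty$, the inequality $g_\mu(\zeta(\mu))\ge g_\mu(0)=0$ gives $C_2(\zeta(\mu))\le C_1(P)/\mu$, so $\zeta(\mu)\to0$. The claim follows from the intermediate value theorem.

By Steps 1 and 3, for each $z\in(0,z_*)$ there is a $\mu$ such that $\gamma_z$ maximizes $I_1-\mu I_2$. Proposition 1.2 gives $\mu=u_1(z)/u_2(z)$ together with (4b). This completes the proof of Theorem 1.

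## V. Discussions

### A. More than two users

Consider (1) with $K$ users. Let $\mathcal L(P)$ be the set of nonnegative rate vectors with $R_k\le C_k(z_k)-C_k(z_{k-1})$ for some $0=z_0\le z_1\le\dots\le z_K=P$. Assume that

$$
u_1(z)\ge u_2(z)\ge\dots\ge u_K(z),\qquad 0\le z\le P. \tag{23}
$$

Under (23), user $k$ can successively decode layers $K,\dots,k$ for every power split, so $\mathcal L(P)$ is achievable. Every degraded channel satisfies (23).

**Corollary 1.** *Under (23), the capacity region equals $\mathcal L(P)$ if and only if*

$$
\frac{u_k(z,t)}{u_{k+1}(z,t)}\le\frac{u_k(z)}{u_{k+1}(z)}
\quad\text{for all } k<K,\ z\in(0,P),\ t>0. \tag{24}
$$

*Proof.* For necessity, project both regions onto users $k$ and $k+1$. The capacity region projects onto their two-user capacity region, and $\mathcal L(P)$ projects into their region $\mathcal G(P)$. The function $C_k-C_{k+1}$ is nondecreasing on $[0,P]$ and analytic on $(0,\infty)$. If it is strictly increasing on $[0,P]$, then $z_*=P$ and Theorem 1 gives (24). Otherwise it vanishes identically. The two fading laws then coincide, by uniqueness of the Stieltjes transform, and (24) is trivial.

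For sufficiency, fix a split $(z_k)$ and put $R_k'=C_k(z_k)-C_k(z_{k-1})$. Define $\mu_1=1$ and $\mu_{k+1}=\mu_ku_k(z_k)/u_{k+1}(z_k)\ge\mu_k$. By continuity, (24) holds for all $z\in[0,P]$. Hence $\gamma_{z_k}$ maximizes $\mu_kI_k-\mu_{k+1}I_{k+1}$.

Up to $o(n)$, Fano's inequality gives

$$
nR_k\le I(X^n;Y_k^n|M_{k+1}^K)-I(X^n;Y_k^n|M_k^K).
$$

Multiply by $\mu_k$, sum over $k$, and apply (11) to each pair of terms with the same conditioning. The result is

$$
\sum_k\mu_kR_k\le\mu_KC_K(P)+\sum_{k<K}\big[\mu_kC_k(z_k)-\mu_{k+1}C_{k+1}(z_k)\big]=\sum_k\mu_kR_k'. \tag{25}
$$

Given an achievable $R$, choose the split recursively so that $R_k'=\min\{R_k,\,C_k(P)-C_k(z_{k-1})\}$ for $k<K$. If $z_{K-1}<P$, then $R_k=R_k'$ for $k<K$, and (25) gives $R_K\le R_K'$. If $z_{K-1}=P$, then $R\ge R'$ componentwise, and (25) forces $R=R'$. ∎

### B. A power threshold for non-degraded channels

**Corollary 2.** *Suppose that neither gain stochastically dominates the other. Suppose also that, for every $\mu\ge1$, there is $s_\mu\in[0,\infty]$ such that $w_\mu\le0$ on $[0,s_\mu)$ and $w_\mu\ge0$ on $(s_\mu,\infty)$. Then $\mathcal C(P)=\mathcal G(P)$ if and only if*

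$$
\mathbb E\frac1{1+PS_1}\le\mathbb E\frac1{1+PS_2}. \tag{26}
$$

*In that case, the capacity region is (5) with $z_*=P$.*

*Proof.* Condition (26) is equivalent to $u_1(P)\ge u_2(P)$. Assume that it holds. The sign pattern of $w_1$ then gives $v_1(P,t)\ge v_2(P,t)$ for all $t$, so $\alpha\le1$. For $z<P$, the function $\phi(s)=\big((1+sP)/(1+sz)\big)^2$ is strictly increasing. Therefore

$$
f'(z)=\int_0^\infty\frac{w_1(s)\phi(s)}{(1+sP)^2}\,ds>\phi(s_1)f'(P)\ge0 .
$$

It follows that $C_1(P)>C_2(P)$, $z_*=P$ and $\mu(z)>1$. The function $w_{\mu(z)}(s)/(1+sz)^2$ has integral zero and is first nonpositive, then nonnegative. Its integrals over $[0,t]$ are thus nonpositive, which is (4b).

Conversely, assume $\mathcal C(P)=\mathcal G(P)$. Since neither gain dominates, $w_1$ takes each sign on a set of positive measure. In particular, $\int_0^{s_1}w_1<0$, so $\beta>1$. If $C_1(P)\ge C_2(P)$, then (4a) forces $\alpha\le1$, and the case $t=0$ gives (26).

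If $C_2(P)>C_1(P)$, apply Theorem 1 and (14) with the users exchanged. For some $z>0$, they give $v_2(z,t)\ge v_1(z,t)$ for all $t$. This is false at $t=s_1$. ∎

The proof also shows that (26) holds on an initial interval of powers, which is nonempty exactly when $\mathbb ES_1>\mathbb ES_2$. The corollary covers two standard models.

- *One-sided fading* [3], [6]. Here $S_2$ is constant, and $S_1$ has any law with mass on both sides of that constant. One can take $s_\mu=S_2$.
- *Rayleigh fading with unequal diversity.* Here $S_k$ is Gamma distributed with shape $n_k$ and scale $\sigma_k$, where $n_1<n_2$ and $\sigma_1>\sigma_2$. The density ratio is log-convex and tends to infinity at both ends. Hence $w_\mu$ starts at $1-\mu\le0$, decreases, increases, and finally decreases to zero. This gives the required sign pattern.

### C. Degraded channels

If $\bar F_1/\bar F_2$ is nondecreasing, then $u_1(z,t)/u_2(z,t)$ is nondecreasing in $t$, and (4b) holds at every power. The following example shows that this hazard rate ordering is not necessary, and that degradedness is not sufficient.

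Let $S_2$ equal $h$ with probability $p\in(0,1)$ and $1$ otherwise. Let $S_1$ have the law of $\rho S_2$, where $1<\rho<h$. As a function of $t$, the ratio $u_1(z,t)/u_2(z,t)$ is constant on $(0,1]$, increases on $[1,\rho]$, decreases on $[\rho,h]$, and then increases to its limit. So (4b) need only be tested at $t=\rho$, where it reduces to

$$
\rho hz^2+h\big[\rho+1-(1-p)(h-1)\big]z+1+p(h-1)\ge0,\qquad 0<z<P. \tag{27}
$$

Take $\rho=2$ and $p=1/2$.

- For $h=11$, the polynomial is $22z^2-22z+6>0$. Gaussian superposition is optimal at every power, although $\bar F_1/\bar F_2$ is not monotone.
- For $h=15$, the polynomial is $30z^2-60z+8$. Gaussian superposition is optimal exactly when $P\le1-\sqrt{11/15}$.

## VI. Conclusions

We have characterized the two-user fading broadcast channels without CSIT for which Gaussian superposition coding achieves the capacity region, and we have found the corner slopes of every such channel. The criterion involves only truncated averages of the gains. When it fails, our results show that the capacity region is strictly larger than the Gaussian superposition region, but they do not determine its whole boundary. That boundary remains open, as do the role of Gaussian dirty-paper schemes in non-degraded channels and the $K$-user criterion without (23).

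## Appendix

### A. Proof of Lemma 1

Let $X\sim\nu$, and let $B_s$ be an independent circular complex Brownian motion with $\mathbb E|B_s|^2=s$. Put $O_s=sX+B_s$, and let $\mathcal F_s$ be generated by $(O_r)_{r\le s}$. The variable $O_s$ is a sufficient statistic for $X$ within $\mathcal F_s$, and $(X,O_s/\sqrt s)$ has the law of $(X,\sqrt s\,X+N)$. The I-MMSE formula [11] states that, for inputs with finite second moment,

$$
I(X;\sqrt s\,X+N)=\int_0^s\mathrm{mmse}(r)\,dr,\qquad
\mathrm{mmse}(r)=\mathbb E\big|X-\mathbb E[X|\mathcal F_r]\big|^2 .
$$

Substituting it in (7) gives the claimed representation with

$$
\psi(s)=m(\nu)+sz^2-(1+sz)^2\,\mathrm{mmse}(s).
$$

Now define $\Phi_s=\mathbb E[X-zB_s\,|\,\mathcal F_s]$. We have $X-zB_s=(1+sz)X-zO_s$, and this variable has second moment $m(\nu)+sz^2$. By orthogonality, $\mathbb E|\Phi_s|^2=\psi(s)$.

For $s'>s$, the increment $B_{s'}-B_s$ is centered and independent of $\mathcal F_s$. Hence $\mathbb E[\Phi_{s'}|\mathcal F_s]=\Phi_s$. Thus $\Phi$ is a martingale, and its second moment $\psi$ is nonnegative and nondecreasing. ∎

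### B. Proof of Lemma 3

Fix $s$, and put $\xi=x_z(s)/x_z(t)$ and $\eta=\sqrt{L\xi}$. After scaling by $(1+sz)^{-1/2}$, the output law is $(1-\delta)Q_0+\delta Q_1$, where $Q_0=\mathcal{CN}(0,1)$ and $Q_1=\mathcal{CN}(\eta,1)$. With $\Lambda=dQ_1/dQ_0$,

$$
d_s(\nu_L\|z)=(1-\delta)\,\mathbb E_{Q_0}\log(1-\delta+\delta\Lambda)+\delta\,\mathbb E_{Q_1}\log(1-\delta+\delta\Lambda).
$$

The first expectation lies in $[\log(1-\delta),0]$, by Jensen's inequality, so it is $O(\delta)$. Under $Q_1$, the variable $\log(\delta\Lambda)$ is real Gaussian with mean $L(\xi-1)$ and variance $2L\xi$. For $\delta\le1/2$ and all real $y$,

$$
\big|\log(1-\delta+e^y)-y^+\big|\le\log2 .
$$

The second expectation is therefore $L(\xi-1)^++O(\sqrt L)$. Since $A^2=L/x_z(t)$, we obtain

$$
\frac{d_s(\nu_L\|z)}{\delta A^2}\longrightarrow\big(x_z(s)-x_z(t)\big)^+ .
$$

Convexity of relative entropy gives $0\le d_s(\nu_L\|z)\le\delta\eta^2\le\delta A^2s$. Because $\mathbb ES_k<\infty$, dominated convergence allows us to average over $s=S_k$. ∎

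### C. Proof of Lemma 4

Let $\Lambda$ be the density of the law of $(S_k,Y_k)$ under input $\nu$ with respect to its law under input $\gamma_P$. Take expectations under the latter law, and put $\varphi(x)=x\log x-x+1$. Then

$$
\mathbb E\,\varphi(\Lambda)=D_k(\nu\|P)<\infty,\qquad
D_k(\nu^\varepsilon\|P)=\mathbb E\,\varphi\big(1+\varepsilon(\Lambda-1)\big).
$$

The function $\varphi$ is convex and nonnegative, with $\varphi(1)=\varphi'(1)=0$. Hence $\varepsilon^{-1}\varphi(1+\varepsilon(\Lambda-1))$ is bounded by $\varphi(\Lambda)$ and tends to zero pointwise. Dominated convergence gives $D_k(\nu^\varepsilon\|P)=o(\varepsilon)$, and (17) follows from (8). ∎
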